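\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathpazo}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{{\mathbb{H}^2}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Local models and folds for harmonic maps of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local limits of harmonic maps from closed Riemann surfaces to a closed negatively curved manifold, with no bound on the energy. If the genus is unbounded, every harmonic map of rank two is such a limit. If the genus is bounded, the limits of rank two are exactly the restrictions of harmonic maps of punctured surfaces with meromorphic Hopf differential, and in genus $g$ at most $4g-4$ of them account for all of the area. In particular, the handle crushing maps of Huang and of Li, Liu and Xu are local models for harmonic maps between closed surfaces of different genera, which answers questions of these authors. We also locate the folds of an arbitrary harmonic map $f$ between closed hyperbolic surfaces: in the Hopf differential metric, a point of the fold is nearly equidistant from the zeros of $\partial f$ and the zeros of $\dbar f$. As an example, we obtain Huang's map of the punctured square torus as a limit along a Teichm\"uller ray, and disprove his conjecture on the divisor of its Hopf differential.
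\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main results}

What does a harmonic map between closed hyperbolic surfaces look like when the domain has more handles than the target? When the genera agree, a harmonic map of degree one is a diffeomorphism (\cite{SY78}, \cite{Sampson}). When the genus drops, such a map must crush handles, and it must fold.

Huang \cite{Huang} proposed a local picture of this. He constructed harmonic maps from once-punctured surfaces of positive genus onto regular ideal polygons, and asked whether they really occur inside harmonic maps of closed surfaces \cite[Questions 7.1 and 7.2]{Huang}. Li, Liu and Xu \cite{LLX} have recently constructed many more maps of this kind, and they leave the same question open. We answer it by finding \emph{all} of the local models, for any closed negatively curved target. We then show where the folds lie.

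Throughout, $N$ is a closed Riemannian manifold with sectional curvature at most $-1$, and $Y$ is a closed oriented hyperbolic surface of genus $h$. Manifolds are connected. A harmonic map $u$ from a Riemann surface $\Sigma$ is \emph{nondegenerate} if it has rank two somewhere. It has \emph{finite type} if $\Sigma$ is a closed surface with finitely many punctures (possibly none) and the Hopf differential $\Phi^u$ is meromorphic at the punctures. In that case we put
$$k(u):=\sum_p \max(n_p-2,\,0),$$
where $n_p$ is the order of the pole at the puncture $p$.

We say that $u:\Sigma\to N$ is a \emph{limit} of harmonic maps $f_n:X_n\to N$ if there are open sets $U_n$ exhausting $\Sigma$ and embeddings $\iota_n:U_n\to X_n$ such that the pulled back complex structures converge to that of $\Sigma$, and $f_n\circ\iota_n\to u$, both smoothly on compact sets. Nothing is assumed about the energies, the homotopy classes or the complex structures. For $u:\Sigma\to\HH$ and hyperbolic targets $Y_n$, we ask instead that lifts of $f_n\circ\iota_n$ converge to $u$, for suitable orientation preserving Riemannian coverings $\HH\to Y_n$.

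\begin{theorem}\label{thm:models} \emph{(Local models)}
Let $u:\Sigma\to N$ be a nondegenerate harmonic map from any Riemann surface. Then $u$ is a limit of harmonic maps from closed surfaces to $N$. These surfaces can be chosen with bounded genus if and only if $u$ is the restriction of a harmonic map of finite type.
\end{theorem}

Each direction of the equivalence has a more precise form. Areas are counted with multiplicity and without sign.

\begin{theorem}\label{thm:decomposition} \emph{(Decomposition)}
Every sequence of harmonic maps $f_n:X_n\to N$ from closed surfaces of genus $g\ge2$ has a subsequence with limits $u_i:\Sigma_i\to N$, $1\le i\le m$, of finite type and with disjoint embeddings, such that
$$\lim_{n\to\infty}\Area(f_n)=\sum_{i=1}^m\Area(u_i),\qquad\quad \sum_{i=1}^m\big(k(u_i)-2\chi(\Sigma_i)\big)=4g-4 .$$
Each term of the last sum is at least $1$, so $m\le 4g-4$. Every nondegenerate limit of the subsequence is a restriction of some $u_i$.
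\end{theorem}

\begin{theorem}\label{thm:realization} \emph{(Realization)}
Let $u_1,\dots,u_m$ be nondegenerate harmonic maps of finite type from non-compact surfaces to $N$. For every sufficiently large $g$, there is one sequence of harmonic maps from closed surfaces of genus $g$ to $N$ which has all of the $u_i$ as limits. If $N=Y$, the degree of these maps can be prescribed in advance.
\end{theorem}

Thus every nondegenerate map constructed in \cite{Huang} or \cite{LLX} is a local model for degree one harmonic maps to \emph{every} closed hyperbolic surface. Likewise, the maps to twisted ideal polygons in \cite{GS} are local models in every closed hyperbolic $3$-manifold.

The proof of Theorem \ref{thm:realization} uses more handles than the model has. Huang's two questions ask that no others be crushed, and here some rigidity appears. A \emph{Scherk map} is an orientation preserving harmonic diffeomorphism $s:\C\to P$ onto an open ideal $k$-gon, whose Hopf differential is a polynomial of degree $k-2\ge1$. We call $s$ \emph{balanced} if $k$ is odd, or if the period of $\sqrt{\Phi^s}$ around $\infty$ is real. A \emph{handle crusher} of genus $g_0$, asymptotic to $s$, is a harmonic map $u:\Sigma\to\HH$ from a once-punctured surface of genus $g_0$ with two properties. First, $\Phi^u$ has a pole of order $k+2$. Second, $u$ is at bounded distance from $s$ under some conformal identification of neighborhoods of the punctures. Huang's maps are handle crushers with $\Phi^s=\zeta^{k-2}d\zeta^2$, which is balanced.

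\begin{theorem}\label{thm:least} \emph{(Least genus)}
Let $u$ be a handle crusher of genus $g_0$, asymptotic to $s:\C\to P$.
\begin{enumerate}
\item[(a)] Let $X'$ be a closed Riemann surface of genus $h\ge2$, with a local coordinate $z$ centered at some point. Let $s_n:X'\to Y_n$ be orientation preserving harmonic diffeomorphisms to hyperbolic surfaces, whose Hopf differentials converge to $\Phi^s$ in rescaled coordinates $\zeta=z/\epsilon_n$, where $\epsilon_n\to0$. Form $X_n$ by replacing a fixed large $\zeta$-disk in $X'$ with the corresponding part of $\Sigma$. Then the harmonic maps $X_n\to Y_n$ which crush the new handles have $u$ as a limit, and outside the disk they stay within a uniformly bounded distance of $s_n$. If $k\le 2h-2$, such maps $s_n$ exist for every $X'$.
\item[(b)] If $u$ is a limit of degree one harmonic maps from surfaces of genus $g$ to a fixed $Y$, then $g\ge h+g_0$. If $g=h+g_0$, then $P$ embeds isometrically in $Y$.
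\item[(c)] If $P$ is a complementary region of a measured geodesic lamination on $Y$ and $s$ is balanced, then $u$ is a limit of degree one harmonic maps from surfaces of genus $h+g_0$ to $Y$.
\end{enumerate}
\end{theorem}

Part (a), applied to the Hopf differentials $t\Phi$ near a zero of $\Phi$ of order $k-2$, is the bridging asked for in \cite[Question 7.2]{Huang}.

The Hopf differential alone does not say where a map folds. Its zeros, however, are of two kinds: the zeros of $\partial f$ and the zeros of $\dbar f$. The next theorem says that this finite amount of extra data locates the folds. It holds for every map, and involves no passage to a limit.

\begin{theorem}\label{thm:folds} \emph{(Folds)}
There is an absolute constant $C$ with the following property. Let $f:X\to Y$ be a harmonic map from a closed surface of genus $g\ge2$, with $\Phi^f\not\equiv0$. In the flat metric $|\Phi^f|$, let $d_+$ be the distance to the zeros of $\dbar f$ and let $d_-$ be the distance to the zeros of $\partial f$. At every point where
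$$|d_+-d_-|\ \ge\ C\big(g+\log(2+\min(d_+,d_-))\big),$$
the Jacobian of $f$ is nonzero and has the sign of $d_--d_+$.
\end{theorem}

In other words, away from near ties, $f$ has the same orientation at a point as at the nearest zero of $\Phi^f$. When $\partial f$ has no zeros, this is the positivity of the Jacobian proved in \cite{SY78} and \cite{Sampson}.

As an example, we treat the main example of \cite{Huang}, a handle crusher from the punctured square torus to the regular ideal square which respects the dihedral group $D_4$. Huang showed that its Hopf differential has either three double zeros, or one double and four simple zeros, or one zero of order six. He conjectured the first \cite[Conjecture 1.4]{Huang}.

\begin{corollary}\label{cor:torus}
Let $u$ be a $D_4$-symmetric handle crusher from the punctured square torus to the regular ideal square.
\begin{enumerate}
\item[(a)] For every $h\ge2$ there are a hyperbolic surface $Y$ of genus $h$ and a Teichm\"uller ray $X_t$ in genus $h+1$, such that $u$ is the limit of harmonic maps $X_t\to Y$ in a fixed homotopy class of degree one.
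\item[(b)] The differential $\Phi^u$ has one double zero and four simple zeros.
\end{enumerate}
\end{corollary}

So the answer to \cite[Question 7.1]{Huang} is yes, and the conjecture is false.

\subsection{Background}

\subsubsection{Earlier work}
For harmonic maps of bounded energy, the limits are described by bubbling and by necks (\cite{SU}, \cite{Zhu}). The high energy theory begins with Wolf (\cite{Wolf89}, \cite{Wolf91}) and Minsky (\cite{Minsky92}, \cite{Minsky3}), who showed that far from the zeros of its Hopf differential a harmonic map is close to a map onto a geodesic. Gupta \cite{Gupta19}, and Pan and Wolf \cite{PW}, took limits of harmonic \emph{diffeomorphisms} to a fixed surface, and obtained diffeomorphisms from punctured surfaces to complementary regions of laminations. These are the closest predecessors of Theorems \ref{thm:decomposition} and \ref{thm:least}(c). For a fixed domain and a Hopf differential with simple zeros, high energy equivariant maps to hyperbolic $3$-space are compared with pleated surfaces in \cite{OSWW}.

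The Scherk maps come from \cite{WA} and \cite{HTTW}. Further maps of finite type were constructed in \cite{Huang}, \cite{Gupta21}, \cite{GS} and \cite{LLX}. A bridge principle for harmonic maps with prescribed boundary values appears in \cite{LWW}. Wood \cite{Wood} classified the local singularities of harmonic maps between surfaces. Theorem \ref{thm:folds} concerns their position.

\subsubsection{Remark on approach}
A map which folds induces no useful metric on its domain. To take limits we borrow a metric from the harmonic diffeomorphism with the same Hopf differential, which dominates the given map by a theorem of Deroin and Tholozan \cite{DT}. This metric has bounded curvature and fixed total curvature, whatever the energy.

In the other direction, there is no equation to solve, since every homotopy class contains a harmonic map \cite{ES}. The task is to show that it lies near a given approximate solution, on a surface whose geometry is diverging. We show that a single disk of rank two pins the harmonic map down, provided that the tension field is small in $L^1$. This norm is conformally invariant, so the rest of the surface plays no role.

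\subsubsection{Remark on technique}
Three devices may be of use elsewhere.
\begin{enumerate}
\item An end of a map of finite type is closed up with flat ribbons, which follow long geodesics and come back reversed (\S\ref{sec:ribbons}).
\item Near an ideal polygon, an approximate solution needs only a bounded error, not a small one (the Anchoring Lemma \ref{lem:anchor}). This lemma plays the part of the bounds on parachute maps in \cite{Huang} and \cite{LLX}.
\item The sign of the Jacobian is read off from a mean value formula on the largest flat disk about a point (\S\ref{sec:folds}).
\end{enumerate}

\subsection{Organization of paper}
Notation and known results are in \S\ref{sec:prelim}. Theorem \ref{thm:decomposition} is proved in \S\ref{sec:decomposition}. Theorems \ref{thm:realization} and \ref{thm:models} are proved in \S\ref{sec:realization}, assuming the Bridge Lemma. Theorem \ref{thm:least} is proved in \S\ref{sec:least}, assuming the Anchoring Lemma. Theorem \ref{thm:folds} is proved in \S\ref{sec:folds}, and Corollary \ref{cor:torus} in \S\ref{sec:example}. The two lemmas are proved in \S\ref{sec:lemmas}.

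\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Definitions}
Let $u$ be a harmonic map to $N$ or $\HH$. In a coordinate $z=x+iy$, with $\Delta=\partial_x^2+\partial_y^2$, write the pulled back metric as
$$\phi\,dz^2+e\,|dz|^2+\overline\phi\,d\overline z^2 .$$
The Hopf differential $\Phi^u=\phi\,dz^2$ is holomorphic, and the energy is $E(u)=\int e\,dx\,dy$. Put
$$A=\tfrac12\Big(e+\sqrt{e^2-4|\phi|^2}\Big)\ \ge|\phi| .$$
The pulled back metric is at most $4A|dz|^2$, and its area density is $A-|\phi|^2/A$. Where $u$ is an immersion this metric has curvature at most $-1$, and the Bochner formula gives (\cite{Sampson}, \cite{DT})
\begin{equation}\label{eq:bochner}
\Delta\log A\ \ge\ 2\big(A-|\phi|^2/A\big)\qquad\text{wherever }A>|\phi| .
\end{equation}
For a smooth map $v$, we write $\|\tau(v)\|$ for the $L^1$ norm of its tension field. It depends only on the conformal structure of the domain.

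Suppose that the target is an oriented hyperbolic surface and $\Phi^u\not\equiv0$. Put $H=|\partial u|^2$ and $L=|\dbar u|^2$. Then $HL=|\phi|^2$, $A=\max(H,L)$, and the Jacobian is $J=H-L$. The zeros of $\partial u$ and $\dbar u$ are isolated. Their orders are positive integers which add up to the order of $\Phi^u$, and they are winding numbers, so they persist under smooth convergence \cite{SY78}. The function $w=\frac12\log(H/L)$ has the sign of $J$ and satisfies
\begin{equation}\label{eq:w}
\Delta w=2J+2\pi\sum_p\big(\ord_p\partial u-\ord_p\dbar u\big)\,[p],
\end{equation}
where $[p]$ is the unit mass at $p$. We write $w_\pm=\max(\pm w,0)$. In a \emph{natural coordinate}, where $\Phi^u=dz^2$, there is a smooth oriented orthonormal frame $e_1,e_2$ with
\begin{equation}\label{eq:natural}
u_x=2\cosh(w/2)\,e_1,\qquad u_y=2\sinh(w/2)\,e_2,\qquad \Delta w=4\sinh w .
\end{equation}

Finally, let $\Phi$ have a pole of order at least $2$ at each puncture of $\Sigma$. The normal forms at the poles \cite{Strebel} give an exhaustion of $\Sigma$ by compact deformation retracts $M_R$ with the following properties. The boundary of $M_R$ consists of horizontal and vertical sides, of lengths bounded below and of total length $O(R)$, at distance at least $R$ from the zeros. There are $n-2$ vertical sides around a pole of order $n\ge3$. Around a double pole, where the end is a flat cylinder, there is at most one. We call $M_R$ the \emph{rectilinear exhaustion}.

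\subsection{Previous results on harmonic maps}

\subsubsection{Ahlfors' lemma and Minsky's estimate}
The second part of the next lemma goes back to \cite{Minsky92} and \cite{Minsky3}. We include the short proof, since we need it without any assumption on the Jacobian.

\begin{lemma}\label{lem:decay}
Let $A\ge|\phi|$ be continuous, and smooth where $A>|\phi|$, and suppose that \eqref{eq:bochner} holds.
\begin{enumerate}
\item[(a)] If the domain has a complete hyperbolic metric $\sigma|dz|^2$ and $|\phi|\le M\sigma$, then $A\le(M+1)\sigma$.
\item[(b)] If $\phi=1$ on a disk of radius $r\ge1$, then $\log A\le Ce^{-r}$ at the center. If $A$ comes from a harmonic map $u$, then $|u_y|+|\nabla du|\le Ce^{-r/2}$ at the center, with $C$ depending on the target. If the target is a hyperbolic surface, then $|w|+|\nabla w|\le Ce^{-r}$ at the center, with $C$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
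Where $A\ge(M+1)\sigma$, the curvature of $A|dz|^2$ is at most $-1+M^2/(M+1)^2\le-1/(M+1)$. So $\max(A,(M+1)\sigma)$ has at each point a supporting metric of curvature at most $-1/(M+1)$, and (a) follows from Ahlfors' lemma \cite{Ahlfors}.

In (b), part (a) applied to disks of radius $\frac12$ bounds $A$ on $\{|z|\le r-\frac12\}$. Where $\log A$ is positive we have $\Delta\log A\ge4\log A$. Comparison with the Bessel function $I_0(2|z|)$ gives $\log A\le Ce^{-r}$ on $\{|z|\le\frac12\}$. Now $|u_y|=2\sinh(\frac12\log A)$. Since $du$ is bounded, so are its higher derivatives on a smaller disk, and interpolation gives $|\nabla u_y|\le Ce^{-r/2}$. Harmonicity gives $\nabla_xu_x=-\nabla_yu_y$. Lastly, $|w|=\log A$, and $\nabla w$ is estimated from \eqref{eq:natural}.
\end{proof}

\subsubsection{Wolf's theorem and domination}

\begin{theorem}\label{thm:wolf} \emph{(\cite{Wolf89}, \cite{DT})}
Let $X$ be closed of genus at least $2$. Every holomorphic quadratic differential $\Phi$ on $X$ is the Hopf differential of an orientation preserving harmonic diffeomorphism $W$ to a hyperbolic surface. The function $G=|\partial W|^2$ satisfies $G>|\phi|$, and satisfies \eqref{eq:bochner} with equality. Any harmonic map $X\to N$ with Hopf differential $\Phi$ has $A\le G$.
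\end{theorem}

The last assertion is \eqref{eq:bochner} at a maximum of $A/G$.

\subsubsection{Scherk maps}

\begin{theorem}\label{thm:scherk} \emph{(\cite{WA}, \cite{HTTW})}
For each polynomial quadratic differential $\Phi$ of degree $k-2\ge1$, there is a harmonic map $s:\C\to\HH$ with Hopf differential $\Phi$, such that $J\ge0$ and $H|dz|^2$ is a complete metric. It is unique up to isometry, and is a diffeomorphism onto an open ideal $k$-gon $P$. The flat surface $(\C,\Phi)$ contains $k$ half-planes $\{y>0\}$, one for each side of $P$. On the $j$-th of them,
$$\dist\big(s(x+iy),\gamma_j(2x)\big)\to0\qquad\text{as }|x+iy|\to\infty,$$
where $\gamma_j$ is a unit speed parametrization of the $j$-th side.
\end{theorem}

The stated convergence follows by integrating Lemma \ref{lem:decay}(b) along vertical rays, and it holds in $C^1$ as $y\to\infty$. If $s$ is balanced, then by the normal form at the pole a neighborhood of $\infty$ consists of $k$ such half-planes, less a compact set, glued cyclically along boundary rays.

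\subsubsection{Huber's theorem}

\begin{theorem}\label{thm:huber} \emph{(\cite{Huber57}, \cite{Huber66})}
Let $G|dz|^2$ be a complete conformal metric on $\Sigma$ with curvature $K\le0$ and finite total curvature. Then $\Sigma$ is a closed Riemann surface $\overline\Sigma$ with finitely many punctures. In a coordinate centered at a puncture $p$, the function $\frac12\log G$ is the sum of $\alpha_p\log|z|$ and a function which is subharmonic on the whole disk and has no Riesz mass at $0$. The total curvature is $2\pi\big(\chi(\overline\Sigma)+\sum_p\alpha_p\big)$.
\end{theor>

\subsubsection{The distance between two maps}
Let $f$ be harmonic and let $v$ be homotopic to $f$. Lift a homotopy to the universal covers, and let $\delta$ be the distance between the lifts. It descends to a function on the domain. Where $\delta>0$, let $dv^\perp$ be the component of $dv$ orthogonal to the geodesic joining the lifts. If $v$ is smooth, the second variation of length gives, as in \cite{SY79},
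\begin{equation}\label{eq:distance}
\Delta\delta\ \ge\ -|\tau(v)|+\tanh(\delta/2)\,|dv^\perp|^2
\end{equation}
in the sense of distributions. Indeed, a normal Jacobi field $j$ on $[0,\delta]$ has index form at least $\int(|j'|^2+|j|^2)\ge\tanh(\delta/2)(|j(0)|^2+|j(\delta)|^2)$. The set $\{\delta=0\}$ is handled by approximating $\delta$ by $\sqrt{\delta^2+\epsilon}$.

The following is a variant of \cite[Theorem 1.2]{Huang}.

\begin{lemma}\label{lem:unique}
Let $u,f:\Sigma\to\HH$ be harmonic maps from a closed surface with finitely many punctures, with $u$ nondegenerate. If $\dist(u,f)$ is bounded above by a function with finite Dirichlet integral, then $u=f$.
\end{lemma}

\begin{proof}
Near a puncture, the mean of $\delta=\dist(u,f)$ on the circle $|z|=e^{-t}$ is convex in $t$, and is $O(\sqrt t)$ by the Cauchy--Schwarz inequality. So the means are bounded. Being nonnegative and subharmonic, $\delta$ is then bounded, and hence constant. If $\delta>0$, then \eqref{eq:distance} gives $du^\perp=0$, and $u$ is degenerate.
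\end{proof}

\subsubsection{Glossary of notation}
\begin{align*}
X,\ X_n,\ X' &: \text{ closed Riemann surfaces}\\
u:\Sigma\to N\text{ or }\HH &: \text{ a local model}\\
s:\C\to P &: \text{ a Scherk map, with sides }\gamma_1,\dots,\gamma_k\\
v_n,\ f_n,\ \delta_n &: \text{ a trial map, a harmonic map homotopic to it, and their distance}\\
G &: \text{ the dominating metric of Theorem \ref{thm:wolf}}\\
M_R &: \text{ the rectilinear exhaustion}
\end{align*}

\section{Decomposition: Proof of Theorem \ref{thm:decomposition}}\label{sec:decomposition}

The proof has three stages. We show that the area concentrates where the dominating metric is thick and curved. We then identify the pointed limits there, and finally we collect them.

\subsection{Where the area lives}
Let $\Phi_n$ be the Hopf differential of $f_n$, and take $W_n$ and $G_n$ from Theorem \ref{thm:wolf}. The metric $G_n|dz|^2$ has curvature
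$$K_n=-1+|\phi_n|^2/G_n^2\in[-1,0),$$
and both $W_n$ and $f_n$ are $2$-Lipschitz for it. Its curvature measure
$$\mu_n=\big(G_n-|\phi_n|^2/G_n\big)\,dx\,dy$$
is the pull-back of hyperbolic area by $W_n$, and has mass $4\pi(g-1)$. Since $A\le G_n$, the area measure of $f_n$ is at most $\mu_n$.

Let $T_n(\epsilon)$ be the set where $K_n\le-\epsilon$ and the injectivity radius of $G_n$ is at least $\epsilon$.

\begin{proposition}\label{prop:tight}
As $\epsilon\to0$, we have $\mu_n(X_n\setminus T_n(\epsilon))\to0$ uniformly in $n$.
\end{proposition}

\begin{proof}
A point of injectivity radius less than $\epsilon$ lies on an essential loop of length less than $2\epsilon$. So $W_n$ maps it to a point of hyperbolic injectivity radius less than $2\epsilon$. For small $\epsilon$, the set of such points has area $O(g\epsilon)$ by the collar lemma.

The set $\{K_n>-\epsilon\}$ is empty if $\Phi_n=0$. Otherwise, let $r$ be the distance to the zeros in the flat metric $|\Phi_n|$. The density of $\mu_n$ with respect to flat area is $2\sinh\log(G_n/|\phi_n|)$. It is $O(\epsilon)$ where $K_n>-\epsilon$, and it is $O(e^{-r})$ where $r\ge1$, by Lemma \ref{lem:decay}(b). The cone angles add up to at most $12\pi(g-1)$, and a shortest path to the zeros is a straight segment. So $\{r\le R\}$ has flat area at most $6\pi gR^2$. Hence, for every $R\ge1$,
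$$\mu_n\{K_n>-\epsilon\}\le Cg\big(\epsilon R^2+e^{-R/2}\big).\qedhere$$
\end{proof}

\subsection{One limit}

\begin{proposition}\label{prop:onelimit}
Fix $\epsilon>0$ and let $x_n\in T_n(\epsilon)$. A subsequence of $(X_n,G_n,x_n,f_n)$ converges, in the smooth pointed sense, to a complete surface $(\Sigma,G)$ with a harmonic map $u:\Sigma\to N$ of finite type. The curvature measure of $G$ has mass $\pi\big(k(u)-2\chi(\Sigma)\big)\ge\pi$.
\end{proposition}

\begin{proof}
The universal covers have curvature in $[-1,0]$, so they have conformal charts of a definite size in which $\log G_n$ is bounded. In these charts the holomorphic functions $\phi_n$ are bounded. The equation for $G_n$ then bounds all of its derivatives. So Cheeger--Gromov compactness applies. The maps $f_n$ are harmonic and $2$-Lipschitz, so they subconverge as well. In the limit, $G\ge|\Phi^u|$, and $G$ satisfies \eqref{eq:bochner} with equality.

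Theorem \ref{thm:huber} applies to $G$. Near a puncture $p$ it gives $|\phi|\le G\le C|z|^{2\alpha_p}$. Thus $\Phi^u$ is meromorphic, and completeness forces $\alpha_p\le-1$. Moreover, the mean of $\log G$ on the circle $|z|=t$ is $(2\alpha_p+o(1))\log t$.

If the order of the pole is $n_p\ge2$, then $|\Phi^u|$ is complete at $p$. Lemma \ref{lem:decay}(b) gives $G/|\phi|\to1$, and so $\alpha_p=-n_p/2$. Otherwise $|\phi|$ is bounded by a multiple of the hyperbolic metric of a punctured disk about $p$. By Lemma \ref{lem:decay}(a) so is $G$, and $\alpha_p=-1$. Therefore the mass is
$$-2\pi\Big(\chi(\Sigma)+\sum_p(1+\alpha_p)\Big)=\pi\big(k(u)-2\chi(\Sigma)\big).$$
It is positive, because the curvature at the base point is at most $-\epsilon$. So it is at least $\pi$.
\end{proof}

\subsection{Putting the limits together}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Passing to subsequences, choose successively numbers $\epsilon_i>0$ and points $x_n^i\in T_n(\epsilon_i)$, so that the $G_n$-distance from $x^i_n$ to the earlier points tends to infinity, and so that the limit $u_i:\Sigma_i\to N$ of Proposition \ref{prop:onelimit} exists. Balls of any fixed radius about these points are eventually disjoint, and each limit has mass at least $\pi$. So the process stops after $m\le4g-4$ steps.

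Once it has stopped, for each $\epsilon$ there is an $R$ such that the balls $B(x^i_n,R)$ cover $T_n(\epsilon)$ for all large $n$. By Proposition \ref{prop:tight},
\begin{equation}\label{eq:noloss}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \mu_n\Big(X_n\setminus\bigcup_iB(x_n^i,R)\Big)=0 .
\end{equation}
So the masses of the limits add up to $4\pi(g-1)$, which is the second identity of the theorem. The first also follows, since $\mu_n$ dominates the area measure of $f_n$.

Let $u:\Sigma\to N$ be a nondegenerate limit, with embeddings $j_n$, and let $B\subset\Sigma$ be a compact disk on which $u$ has rank two. Then $\mu_n(j_n(B))$ is bounded below. By \eqref{eq:noloss}, along a subsequence $j_n(B)$ comes within a bounded distance of $x^i_n$, for some $i$. The differentials $j_n^*\Phi_n$ are locally bounded. By Lemma \ref{lem:decay}(a), applied in converging conformal charts, so are the metrics $j_n^*G_n$. Hence the $j_n$ subconverge to a holomorphic map $j:\Sigma\to\Sigma_i$ with $u=u_i\circ j$. As a nonconstant holomorphic limit of embeddings, $j$ is injective.
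\end{proof}

\section{Realization: Proofs of Theorems \ref{thm:realization} and \ref{thm:models}}\label{sec:realization}

We shall build closed surfaces containing large parts of $\Sigma$, together with maps which extend $u$ and have small tension. The next lemma, proved in \S\ref{sec:lemmas}, says that this is enough.

\begin{lemma}\label{lem:bridge} \emph{(Bridge Lemma)}
Let $u:\Sigma\to N$ be a nondegenerate harmonic map from a non-compact surface. Let $v_n:X_n\to N$ be smooth maps of closed surfaces with $\|\tau(v_n)\|\to0$. Suppose that open sets exhausting $\Sigma$ embed conformally in the $X_n$, and that $v_n=u$ on them. Then $u$ is a limit of any harmonic maps $f_n$ homotopic to the $v_n$.
\end{lemma}

The only global property of $N$ that the construction uses is the following.

\begin{lemma}\label{lem:turn}
Let $\sigma$ be a smooth path in $N$, defined near $0$, and let $\epsilon>0$. There is a smooth path $\hat\sigma:[0,T]\to N$ with $\hat\sigma(t)=\hat\sigma(T-t)=\sigma(t)$ for small $t\ge0$, and with $\int_0^T|\nabla_t\hat\sigma'|\,dt<\epsilon$.
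\end{lemma}

\begin{proof}
The geodesic flow of $N$ is topologically transitive \cite{Anosov}. So there are long geodesic segments whose initial and final velocities are as close as we like to $\sigma'(0)$ and $-\sigma'(0)$. If $\sigma'(0)=0$, take a constant path. A $C^2$-small change on the first and last unit intervals makes the positions and velocities at the ends exact. A further change on intervals of length $\eta$ makes the path agree with $\sigma$ near the ends, and adds $O(\eta)$ to the integral.
\end{proof}

\subsection{Closing up the ends with ribbons}\label{sec:ribbons}

Let $u:\Sigma\to N$ be nondegenerate and of finite type. At a puncture where $\Phi^u$ has at most a simple pole, Lemma \ref{lem:decay}(a) shows that the energy is finite, so $u$ extends smoothly \cite{SU}. Fill in all such punctures. If none are left, we already have a harmonic map of a closed surface. Otherwise, let $M_R$ be the rectilinear exhaustion, and let $\ell$ be its number of vertical sides.

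\begin{proposition}\label{prop:ribbons}
There are closed surfaces $X_R\supset M_R$ of genus $1-\chi(\Sigma)+\ell$ and smooth maps $v_R:X_R\to N$ with $\|\tau(v_R)\|\to0$, such that $v_R=u$ on any given compact subset of $\Sigma$ for large $R$. Each $v_R$ is invariant under an orientation reversing involution of $X_R$.
\end{proposition}

\begin{proof}
\emph{Step 1: flatten the map along the boundary.} Choose a smooth map $\rho:\Sigma\to\Sigma$ which preserves a neighborhood of $\partial M_R$ of small fixed width, is the identity outside it, and has the form $(x,y)\mapsto(x,\eta(x,y))$ in natural coordinates. We require $\eta$ to be independent of $y$ near $\partial M_R$, and constant near each vertical side. To get such a map, use cutoff functions, first to push a neighborhood of each horizontal side vertically onto that side, and then to push a neighborhood of each vertical side vertically onto one horizontal segment. The first and second derivatives of $\eta$ are $O(R)$.

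Put $v=u\circ\rho$. By the chain rule,
$$|\tau(v)|\le CR^2\,\big(|\nabla du|+|u_y|\big)\circ\rho .$$
The tension is supported in a set of area $O(R)$. So Lemma \ref{lem:decay}(b) gives $\|\tau(v)\|=O(R^3e^{-R/2})$.

\emph{Step 2: attach ribbons.} Let $I=\{0\}\times[-b,b]$ be a vertical side, with $M_R$ to its left. Near $I$ we have $v(x,y)=\sigma(x)$ for a path $\sigma$. Take $\hat\sigma$ from Lemma \ref{lem:turn}, with $\epsilon=R^{-2}$. Attach the flat rectangle $[0,T]\times[0,b]$, gluing its left side to the upper half of $I$ by a translation, and its right side to the lower half of $I$ by a rotation through $\pi$. Extend $v$ over the rectangle by $\hat\sigma(x)$. The extension is smooth across both seams, and its tension has norm at most $bR^{-2}=O(1/R)$.

\emph{Step 3: double.} Having done this for every vertical side, we have a surface of Euler characteristic $\chi(\Sigma)-\ell$ whose boundary is entirely horizontal. Let $X_R$ be its double, and extend $v$ by reflection. Near the boundary, $v$ is locally a smooth function of $x$ alone. The function $x$ extends by reflection to a harmonic function, including at the cone points that the ribbons create. So the extension $v_R$ is smooth, and the norm of the tension has only doubled.
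\end{proof}

\subsection{Joining several maps}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Apply \S\ref{sec:ribbons} to each $u_i$. On each of the resulting closed surfaces, choose a point in the mirror half, or a puncture that was filled in. If $N=Y$, the doubled maps have degree zero, so the sum of the degrees is independent of $R$. Adjust it to the prescribed value by adding, if necessary, one more surface, mapped to $Y$ by a conformal or anticonformal covering.

It remains to connect the surfaces. Cutting off in normal coordinates, we can make a smooth map constant near a chosen point by changing it on a disk of radius $\epsilon$. The tension on that disk is $O(1/\epsilon)$, so this costs $O(\epsilon)$ in $L^1$. Inside the regions where the maps are constant, join the surfaces in a chain by cylinders $S^1\times[0,T]$. Map each cylinder by $t\mapsto c(t/T)$, where $c$ is a path between the two values which is stationary near its ends. This costs $O(1/T)$. Any number of further handles can be added in a constant region at no cost.

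Let $R\to\infty$, with $\epsilon\to0$ and $T\to\infty$ fast enough. The Bridge Lemma then applies to each $u_i$.
\end{proof}

For a handle crusher, this gives degree one maps to $Y$ in every genus $g\ge h+2g_0+k$.

\subsection{Unbounded genus}

\begin{proof}[Proof of Theorem \ref{thm:models}]
The second assertion follows from Theorems \ref{thm:decomposition} and \ref{thm:realization}. Here we use that harmonic maps from spheres and tori to $N$ are degenerate, and that a map of a closed surface is its own limit.

For the first assertion, let $\Sigma$ be non-compact and let $M\subset\Sigma$ be a compact subsurface. Doubling a larger subsurface and smoothing gives a closed Riemann surface $X_0\supset M$ and a smooth map $v_0:X_0\to N$ equal to $u$ on $M$. By the Bridge Lemma, it suffices to make the tension arbitrarily small by adding handles outside $M$.

Fix a finite atlas of $X_0$, and let $\epsilon>0$ be small. By Vitali's theorem, there are finitely many disjoint closed coordinate disks in $X_0\setminus M$, of radii at most $\epsilon$, which cover all but $\epsilon$ of its area. Consider one of them, $\{|z|\le r\}$, and use normal coordinates on $N$ centered at $v_0(0)$. Let $V=\Delta v_0(0)$, and let $\theta$ be a fixed smooth function with $\theta=0$ on $\{|z|\le\frac12\}$ and $\theta=1$ on $\{|z|\ge1\}$. Delete $\{|z|<r^3/4\}$, and on the remaining annulus put
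$$v=\theta(z/r^3)\,v_0+\varphi V,\qquad \varphi=\frac{r^2-|z|^2}{4}+\frac{r^2}{2}\log\frac{|z|}{r}.$$
We have $\Delta\varphi=-1$, and $\varphi$ and $\nabla\varphi$ vanish on $|z|=r$. So $\Delta v=O(r)$ for $|z|\ge r^3$, and $\Delta v=O(r^{-3})$ on the remaining set, which has area $O(r^6)$. Also $|v|=O(r)$, so the Christoffel symbols at $v$ are $O(r)$, and $\int|\nabla v|^2=O(r^2)$. Hence the tension of $v$ on the annulus has norm $O(r^3)$.

Do this on every disk, and put $v=v_0$ elsewhere. Since $\sum r^2$ is bounded, the total tension is $O(\epsilon)$. The map is $C^{1,1}$, and can be smoothed near the circles $|z|=r$ at arbitrarily small cost. Near each new boundary circle, it depends only on $t=-\log|z|$. Take two copies of the perforated surface, and join corresponding circles by flat cylinders, mapped along the paths of Lemma \ref{lem:turn}. These add as little tension as we please.
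\end{proof}

\section{Least genus: Proof of Theorem \ref{thm:least}}\label{sec:least}

We first count the zeros of a handle crusher, which gives the obstruction in (b). Parts (a) and (c) will then follow from the Anchoring Lemma.

\subsection{The obstruction}

\begin{lemma}\label{lem:count}
Let $u$ be a handle crusher of genus $g_0$. The signed number of preimages under $u$ is $1$ at almost every point of $P$, and $0$ at almost every other point. Counted with multiplicity, $\partial u$ has exactly $2g_0$ zeros.
\end{lemma}

\begin{proof}
Let $\zeta_n\to\infty$, with $s(\zeta_n)$ bounded. In natural coordinates of $\Phi^s$ centered at $\zeta_n$, the map $s$ subconverges to a map $x+iy\mapsto\gamma(2x)$ of the whole plane, by Lemma \ref{lem:decay}(b). The geodesic $\gamma$ is a side of $P$, since $s:\C\to P$ is proper. By the interior gradient estimate \cite{Cheng}, $u$ subconverges as well. The distance between the two limits is bounded and subharmonic on $\C$, hence constant. By \eqref{eq:distance}, the limit of $u$ also takes values in $\gamma$.

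It follows that the geodesic segment from $s(\zeta)$ to $u(\zeta)$ leaves every compact subset of $\HH\setminus\partial P$ as $\zeta\to\infty$. So, about any point off $\partial P$, the images of a large circle under $s$ and $u$ have the same winding number. This proves the first assertion. In particular, $u$ is nondegenerate.

By Lemma \ref{lem:decay}(b), $J$ is integrable, so $\int J=\Area(P)=\pi(k-2)$. Integrate \eqref{eq:w} over $M_R$. The boundary term is $O(Re^{-R})$, and so $\dbar u$ has $k-2$ more zeros than $\partial u$. Together they have $4g_0+k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}(b)]
Let $f_n:X_n\to Y$ be the maps. Since $Y$ is compact, we may assume that the coverings in the definition of a limit converge to a covering $\varpi:\HH\to Y$. By \eqref{eq:w}, $\dbar f_n$ has $4h-4$ more zeros than $\partial f_n$, so $\partial f_n$ has $2(g-h)$ zeros. Those of $\partial u$ persist, so $g\ge h+g_0$.

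Suppose that equality holds, and fix a large $R$. For large $n$, all zeros of $\partial f_n$ lie in $\iota_n(M_R)$. On the complement, Kato's inequality and \eqref{eq:w} give $\Delta w_-\ge2J_-$ for the map $f_n$, where $J_-=\max(-J,0)$. Integrating,
\begin{equation}\label{eq:negarea}
\limsup_{n\to\infty}\int_{X_n\setminus\iota_n(M_R)}2J_-\ \le\ \int_{\partial M_R}|\nabla w|\ =\ O(Re^{-R}),
\end{equation}
where the middle term refers to $u$.

If $\varpi$ is not injective on $P$, some disk in $Y$ has two disjoint lifts in $P$. Let $\omega\ge0$ be a smooth $2$-form of integral $1$ supported in that disk. By Lemma \ref{lem:count}, $\int_\Sigma u^*\varpi^*\omega\ge2$. Together with \eqref{eq:negarea}, this gives $\liminf\int_{X_n}f_n^*\omega\ge2$. But $f_n$ has degree one.
\end{proof}

\subsection{Bridging with a diffeomorphism}

Let $v:\Sigma\to\HH$ be locally Lipschitz. For an ideal point $\xi$, let $dv^{\perp\xi}$ be the component of $dv$ orthogonal to the geodesics ending at $\xi$. We call $v$ \emph{anchored} if
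$$\int_\Sigma|dv^{\perp\xi}|^2=\infty\qquad\text{for every }\xi\in\partial\HH .$$
A map which agrees with a Scherk map near the puncture is anchored. Indeed, as $k\ge3$, some side $\gamma_j$ does not end at $\xi$. On the corresponding half-plane, $|ds^{\perp\xi}|$ is bounded below for $|x|\le1$ and large $y$.

\begin{lemma}\label{lem:anchor} \emph{(Anchoring Lemma)}
Let $u:\Sigma\to\HH$ be a handle crusher, and let $v$ be an anchored map at bounded distance from $u$. Let $v_n:X_n\to Y_n$ be Lipschitz maps from closed surfaces to closed hyperbolic surfaces, and let $f_n$ be harmonic and homotopic to $v_n$. Suppose that open sets exhausting $\Sigma$ embed conformally in the $X_n$, and that on them the $v_n$ lift to locally uniformly Lipschitz maps which converge to $v$. Suppose also that either
\begin{enumerate}
\item[(i)] the $v_n$ are smooth, with $\|\tau(v_n)\|$ bounded and $\tau(v_n)$ supported in a fixed compact subset of $\Sigma$, or
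\item[(ii)] $E(v_n)-E(f_n)$ is bounded.
\end{enumerate}
Then $u$ is a limit of the $f_n$. In case (i), the distances $\delta_n$ are uniformly bounded on $X_n$.
\end{lemma}

The proof is in \S\ref{sec:lemmas}.

\begin{proof}[Proof of Theorem \ref{thm:least}(a)]
In the coordinate $\zeta$, Lemma \ref{lem:decay}(a) shows that the $s_n$ are locally uniformly Lipschitz. So suitable lifts subconverge to a harmonic map $\C\to\HH$ with Hopf differential $\Phi^s$ and $J\ge0$. Its holomorphic energy $H$ has no zeros, since zeros would persist. Also $H\ge|\Phi^s|$, so $H|d\zeta|^2$ is complete. By Theorem \ref{thm:scherk}, we may normalize the lifts so that $s_n\to s$.

Fix a smooth map $\kappa:\Sigma\to\C$ which agrees with the given identification outside the part to be inserted. For large $n$ it defines a pinch map $X_n\to X'$. The maps $v_n=s_n\circ\kappa$ and $v=s\circ\kappa$ satisfy the hypotheses of case (i) of the Anchoring Lemma.

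Finally, let $k\le2h-2$. By Riemann--Roch, the $(k-2)$-jet of a holomorphic quadratic differential at a point of $X'$ can be prescribed, by a fixed linear right inverse of the jet map. If $\Phi^s=q(\zeta)\,d\zeta^2$, prescribe the jet $\epsilon^{-2}q(z/\epsilon)\,dz^2$. The resulting differential has norm $O(\epsilon^{-k})$, so it equals $(q(\zeta)+O(\epsilon))\,d\zeta^2$ on compact subsets of the $\zeta$-plane. Theorem \ref{thm:wolf} supplies the maps $s_n$.
\end{proof}

\subsection{A fixed target}\label{sec:fixed}

We now prove (c). The energy comparison below is in the spirit of Minsky's length--energy inequality \cite{Minsky92} and Tanigawa's estimate for grafting \cite{Tanigawa}.

\subsubsection{The flat surfaces}
Let $\lambda$ be the lamination. Discard its closed leaves, which does not affect $P$. We use the deflation map of Calderon and Farre \cite[\S5]{CF}, which generalizes Thurston's horocyclic construction. Foliate each complementary region of $\lambda$ by the shortest segments from its cut locus to its boundary. This extends across $\lambda$ to the orthogeodesic foliation of $Y$. Collapsing the segments gives a homotopy equivalence from $Y$ to a closed surface $X'_1$, which has the flat structure of a holomorphic quadratic differential. Leaves of $\lambda$ go isometrically to horizontal leaves, orthogeodesic leaves go to vertical leaves, and the transverse measure of $\lambda$ becomes $|dy|$. Each complementary region goes to a component of the horizontal critical graph.

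For $t\ge1$, let $X_t'$ be obtained by multiplying the coordinate $y$ by $t$, and let $a_t$ be its area. On universal covers, let $c_t$ be the inverse of the collapse. It is an equivariant map to $\HH$, defined off the critical graph, with the following properties.
\begin{enumerate}
\item It maps each regular horizontal leaf isometrically to a geodesic.
\item It maps unit balls to sets of uniformly bounded diameter. For $t=1$ this holds because the collapse lifts to a quasi-isometry, and increasing $t$ only increases flat distances.
\item Its total variation in the vertical direction, integrated against $|dx|$ over $X_t'$, is at most $\Area(Y)$. Indeed, the length of an orthogeodesic arc is the sum of the lengths of the collapsed segments in it. If $r$ is arclength along these segments, measured from $\lambda$, the hyperbolic area element is $\cosh r\,dr\,dx\ge dr\,dx$.
\end{enumerate}

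Let $C_P$ be the flat plane obtained by attaching a Euclidean half-plane to each side of $P$, and collapsing $P$ to its cut locus, which is a tree. Let $c_P$ project each half-plane orthogonally onto its side of $P$. Every compact subset of $C_P$ embeds isometrically in $X_t'$ for large $t$, and there $c_t\to c_P$ almost everywhere.

Far out in a cusp of $P$, the collapse identifies points of the two sides exactly when they lie on the same horocycle. Since $s$ is balanced, Theorem \ref{thm:scherk} shows that the half-planes of $(\C,4\Phi^s)$ are glued by the same rule. So $(\C,4\Phi^s)$ and $C_P$ are isometric near infinity, and $s$ is at bounded distance from $c_P$. This identifies the ends of $\Sigma$ and $C_P$ conformally. For large $t$, let $X_t$ be obtained from $X_t'$ by replacing a fixed compact disk of $C_P$ with the corresponding part of $\Sigma$. Fix a locally Lipschitz map $\kappa:\Sigma\to C_P$ which extends the identification of the ends. It defines pinch maps $\kappa:X_t\to X_t'$.

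\subsubsection{The upper bound}
Let $b_t(p)\in\HH$ be the barycenter of the image under $c_t$ of the probability measure whose density is proportional to $\max(1-\dist(p,\cdot),0)$. The barycenter is $1$-Lipschitz for the $L^1$ transport distance \cite{Sturm}. The lengths of saddle connections of $X_t'$ are bounded below, so unit balls have area bounded above and below. By (2), the maps $b_t:X_t'\to Y$ are therefore uniformly Lipschitz.

At distance more than $1$ from the zeros, we may transport the measures by translations. Then (1) gives $|\partial_xb_t|\le1$, and (3) gives $\int|\partial_yb_t|\le\Area(Y)$. As $\partial_yb_t$ is bounded, so is $\int|\partial_yb_t|^2$. The rest of the surface has bounded area. So the degree one maps $v_t=b_t\circ\kappa$ satisfy
\begin{equation}\label{eq:upper}
E(v_t)\le \tfrac12a_t+C .
\end{equation}
On compact subsets of $\Sigma$ they converge to $v=b_P\circ\kappa$, where $b_P$ is made from $c_P$ in the same way. The map $v$ is at bounded distance from $u$. It is anchored, since $b_P=c_P$ at distance more than $1$ from the tree.

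\subsubsection{The lower bound}
Cut $C_P$ along a compact part of its tree and reglue the edges, by isometries of finitely many intervals, to get an oriented flat surface $\Sigma^0$ of genus $g_0$. An interval exchange along one slit will do. The same regluing of $X_t'$ gives flat surfaces $X_t^0$ of area $a_t$. They form a Teichm\"uller ray, because horizontal regluing commutes with vertical stretching. Fix a quasiconformal homeomorphism $\Sigma^0\to\Sigma$ which extends the identification of the ends. It induces maps $X^0_t\to X_t$ whose pointwise dilatation $Q$ is uniformly bounded, and equals $1$ outside a set of bounded area.

Let $f_t:X_t\to Y$ be the harmonic map homotopic to $v_t$, and regard it as a map of $X_t^0$. The regluing does not touch the regular horizontal leaves. Along each of them, by (1) and (2), a lift of $f_t$ stays within a distance $C_t$ of a unit speed geodesic. So a segment of length $T$ has an image of length at least $T-2C_t$. The horizontal flow on the orientation cover of the foliation preserves area. Averaging over the segments and letting $T\to\infty$, we get $\int|\partial_xf_t|\ge a_t$. Therefore
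\begin{equation}\label{eq:lower}
E(f_t)\ \ge\ \int_{X_t^0}\frac{|\partial_xf_t|^2}{2Q}\ \ge\ \int_{X^0_t}\Big(|\partial_xf_t|-\frac Q2\Big)\ \ge\ \tfrac12a_t-C .
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower}, case (ii) of the Anchoring Lemma applies along any sequence $t\to\infty$. This proves Theorem \ref{thm:least}(c). \qed

\section{Folds: Proof of Theorem \ref{thm:folds}}\label{sec:folds}

All distances in this section are flat distances, and all constants are absolute. Let $r=\min(d_+,d_-)$ be the distance to the zeros of $\Phi^f$, of which there are at most $4g-4$. Reversing the orientation of $Y$ exchanges $d_+$ and $d_-$. So it suffices to prove that $w>0$ where $d_--d_+$ is large. We bound $w_-$ far from the zeros of $\partial f$, bound $w$ from below near the zeros of $\dbar f$, and then compare the two.

\begin{proposition}\label{prop:negative}
Where $d_-\ge8g$, we have $w_-\le C\,2^{8g-d_-}$.
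\end{proposition}

\begin{proof}
Away from the zeros of $\partial f$, the function $w_-$ is continuous and subharmonic, and it vanishes near the other zeros of $\Phi^f$. In natural coordinates, $\Delta w_-\ge4w_-$. If $\partial f$ has no zeros, it follows that $w_-=0$.

Otherwise, for an integer $j\ge1$, let $m_j$ be the maximum of $w_-$ on $\{d_-\ge j\}$, or $0$ if this set is empty. The sequence $m_j$ is nonincreasing, and each maximum is attained at a point where $d_-=j$. Call $j\ge2$ \emph{good} if no zero of $\Phi^f$ satisfies $|d_--j|<1$. At most $8g-8$ integers $j\ge2$ fail to be good. For good $j$, every point with $d_-=j$ is the center of an immersed flat unit disk. Then $m_j\le C$ by Lemma \ref{lem:decay}(b), and $m_j\le m_{j-1}/I_0(2)\le m_{j-1}/2$ by the maximum principle. The proposition follows.
\end{proof}

\begin{proposition}\label{prop:positive}
There are constants $c_0,C_0>0$ such that $w\ge c_0$ on the ball of radius $2$ about any zero $p$ of $\dbar f$ with $d_-(p)\ge C_0g$.
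\end{proposition}

\begin{proof}
Let $F(t)=K_0(\sqrt{96t})$, where $K_0$ is the modified Bessel function. It is positive and decreasing, satisfies $F''+F'/t=24F/t$, and is asymptotic to $\frac12\log(1/t)$ at $0$. Fix $\epsilon\in(0,1)$ so small that $e^{\epsilon F(t)}\le6/t$ on $(0,3]$, and put $\psi=\epsilon\,(F-F(5/2))$. On $(0,3]$ we have
$$\psi''+\psi'/t=24\epsilon F/t\ \ge\ 4\epsilon Fe^{\epsilon F}\ \ge\ 4\sinh\psi ,$$
and $\psi(2)>0>\psi(3)$.

Let $U$ be the component of $\{r<3\}$ which contains $p$. Its diameter is at most $24g$. If $C_0$ is large, then $\overline U$ contains no zero of $\partial f$, and $w\ge\psi(3)$ on $\partial U$ by Proposition \ref{prop:negative}. At a zero of order $j$ in $U$ we have $w=\frac{2j}{j+2}\log(1/r)+O(1)$. Since $\frac{2j}{j+2}>\frac12$, the function $\psi(r)-w$ tends to $-\infty$ there.

Suppose that $\psi(r)-w$ has a positive maximum at a point $x\in U$. Develop a shortest segment from $x$ to the zeros, and let $\tilde r$ be the Euclidean distance to its far endpoint. Near $x$ we have $\tilde r\ge r$, with equality at $x$. So the smooth function $\psi(\tilde r)-w$ also has a positive local maximum at $x$. But its Laplacian at $x$ is at least $4(\sinh\psi-\sinh w)>0$. This contradiction shows that $w\ge\psi(r)$ on $U$, and we take $c_0=\psi(2)$.
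\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:folds}]
Let $D=d_+(x)$, and suppose that $d_-(x)\ge D+\Lambda$, where $\Lambda\ge\max(C_0,8)g$. Let $p$ be a zero nearest to $x$. On the closed ball of radius $D$ about $x$ we have $d_-\ge\Lambda$. If $D\le2$, we are done by Proposition \ref{prop:positive}.

Otherwise, work in the immersed flat disk $\{|z|<D\}$ centered at $x$, which has $p$ on its boundary. Let $\Gamma$ be the circle $|z|=D-1$. An arc of $\Gamma$ of length $2$ lies within distance $2$ of $p$. So the two propositions give
\begin{equation}\label{eq:circle}
\int_\Gamma w_+\ge2c_0,\qquad\quad\int_\Gamma w_-\le CD\,2^{8g-\Lambda}.
\end{equation}

Inside $\Gamma$, the function $w$ solves the linear equation $\Delta w=Vw$, with $V=4\sinh(w)/w$. By Lemma \ref{lem:decay}(b),
$$V_0:=4\ \le\ V\ \le\ V_1:=4+Ce^{-2(D-|z|)} .$$
Write $w(x)=\int_\Gamma w\,d\nu$, where $\nu$ is the Poisson measure of $\Delta-V$ at the center. By the maximum principle, $\nu_1\le\nu\le\nu_0$, where $\nu_i$ is the Poisson measure of $\Delta-V_i$. Each $\nu_i$ is a multiple of arclength, with total mass $1/y_i(D-1)$, where $y_i$ is the radial solution with $y_i(0)=1$.

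The two masses are comparable, uniformly in $D$. To see this, put $p_i=y_i'/y_i\ge0$, so that $p_i'+p_i^2+p_i/t=V_i$ and $p_i(0)=0$. Then $\eta=p_1-p_0$ satisfies
$$\eta'+(p_0+p_1+1/t)\,\eta=V_1-V_0 .$$
Hence $0\le\eta(t)\le Ce^{-2(D-t)}$, and $\log(y_1/y_0)=\int\eta\le C$.

Thus $w(x)$ is at least a positive multiple of $\int_\Gamma w_+-C\int_\Gamma w_-$. By \eqref{eq:circle}, this is positive as soon as $\Lambda\ge C(g+\log D)$.
\end{proof}

\section{Example: the punctured square torus and the ideal square}\label{sec:example}

Let $\Sigma=(\C/\Z[i])\setminus\{0\}$, and put $R=\frac12$ and $S=\frac{1+i}2$. The Weierstrass function satisfies $\wp(iz)=-\wp(z)$ and $\wp'^2=4(\wp^3-E^2\wp)$, where $E=\wp(R)>0$. It maps the segment $SR$ onto $[0,E]$.

Let $s$ be the Scherk map with $\Phi^s=\zeta^2d\zeta^2$, normalized so that $s(0)=0$ in the disk model. It commutes with the symmetries of the regular ideal square. A $D_4$-symmetric handle crusher is one for which the identification of the ends respects these symmetries. Then
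$$\zeta=b/z+O(z^3),\qquad\text{with $b^4$ real and nonzero.}$$
The sign of $b^4$ distinguishes the two ways of aligning the torus with the square, and $|b|$ is a scale. We treat all cases. By Lemma \ref{lem:unique}, $u$ commutes with $D_4$. In particular, $u(iz)=-iu(z)$.

\begin{proof}[Proof of Corollary \ref{cor:torus}(a)]
Let $Y$ be the curve $\eta^2=\xi\,p(\xi^2)$ with its hyperbolic metric, where $p$ has $h$ simple nonzero roots. It has genus $h$, and the automorphism $(\xi,\eta)\mapsto(-\xi,i\eta)$ has order four and fixes $(0,0)$. The quotient is a sphere with $h+2\ge4$ cone points. On the quotient, take a measured foliation with no saddle connections and with one prong at each cone point. Its lift straightens to an invariant measured lamination on $Y$. The complementary region at $(0,0)$ is an ideal quadrilateral with a rotation of order four, so it is the regular ideal square.

We apply \S\ref{sec:fixed}, and it remains to see that we may take $\Sigma^0=\Sigma$. Put
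$$\Psi=4b^4\wp^3\,dz^2\quad\text{if }b^4<0,\qquad\quad\Psi=b^4\wp'^2\,dz^2\quad\text{if }b^4>0 .$$
In the first case, the horizontal critical graph consists of the four diagonal segments from $S$ to the puncture and the two circles through $S$ parallel to the axes. In the second, it consists of the four circles through $0$ and $S$ parallel to the axes. In both cases the complement has four components, so these are the four half-planes of the pole. By symmetry, they are glued near the puncture as in $C_P$. So $(\Sigma,\Psi)$ is obtained from $C_P$ by regluing along a compact part of the tree.

The resulting coordinate at the end is again $b/z+O(z^3)$, up to a symmetry. It differs from $\zeta$ by a bounded distance in the metric $|\Phi^s|$, so we may use it in place of $\zeta$. Then $X_t=X_t^0$ is a Teichm\"uller ray.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}(b)]
By symmetry, $\Phi^u=c\,(\wp^3-\beta\wp)\,dz^2$ with $c\ne0$ and $\beta$ real. The value $\beta=0$ gives a zero of order six, and $\beta=E^2$ gives three double zeros. Every other value gives a double zero at $S$ and four simple zeros.

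The relation $u(iz)=-iu(z)$ gives $u_z(iz)=-u_z(z)$. So the order of $\partial u$ at the fixed point $S$ is $2$ modulo $4$. By Lemma \ref{lem:count}, $\partial u$ has a double zero at $S$ and no others.

The points $R$ and $S$ are fixed by $z\mapsto-z$, so $u(R)=u(S)=0$. The segment $SR$ is fixed by a reflection, so it is mapped into a geodesic. Hence \emph{the signed length of its image is zero}. In particular, the derivative of $u$ along the segment vanishes at an interior point.

Suppose that $\beta=0$. Then $\dbar u$ has a zero of order four at $S$, so $w\to+\infty$ at $S$. Also $w\to0$ at the puncture, by Lemma \ref{lem:decay}(b). The maximum principle gives $w>0$. So $J>0$ away from $S$, which is a contradiction.

Suppose that $\beta=E^2$, so that $\Phi^u=\frac c4(d\wp)^2$. If $c>0$, then $SR$ is horizontal, and by \eqref{eq:natural} the derivative of $u$ along it does not vanish in the interior. So $c<0$ and $SR$ is vertical. The function $w$ is even, so it is a function of $\xi=\wp(z)\in\C$. By \eqref{eq:natural}, the vanishing of the signed length says that
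\begin{equation}\label{eq:period}
\int_0^E\sinh\big(w(\xi)/2\big)\,d\xi=0 .
\end{equation}
Off the points $0$ and $\pm E$ we have $\Delta w=|c|\sinh w$. Moreover $w=\log|\xi|+O(1)$ near $0$, $w=-\log|\xi\mp E|+O(1)$ near $\pm E$, and $w\to0$ at infinity. Put
$$F(\xi)=w(\xi)+w(E-\xi).$$
Then $F$ is bounded near $0$ and $E$, tends to $+\infty$ at $-E$ and $2E$, and tends to $0$ at infinity. Elsewhere, $\Delta F=VF$ for a positive function $V$. So $\max(-F,0)$ extends to a bounded subharmonic function on $\C$ which tends to zero at infinity, and it vanishes. By the strong maximum principle, $F>0$. Therefore
$$\sinh\big(w(\xi)/2\big)+\sinh\big(w(E-\xi)/2\big)>0\qquad\text{for }0<\xi<E,$$
which contradicts \eqref{eq:period}.
\end{proof}

\section{The Bridge Lemma and the Anchoring Lemma}\label{sec:lemmas}

Both proofs rest on an inequality which is integrated over the whole closed surface. This is why the geometry of $X_n$ outside $\Sigma$ never enters.

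\subsection{Small tension}

\begin{proof}[Proof of Lemma \ref{lem:bridge}]
By \eqref{eq:distance}, $\Delta\delta_n+|\tau(v_n)|$ is a positive measure on $X_n$, and it dominates $\tanh(\delta_n/2)|dv_n^\perp|^2$. Since $X_n$ is closed, its total mass is $\|\tau(v_n)\|$, which tends to zero.

Let $B\subset\Sigma$ be a compact disk on which $u$ has rank two. Whatever the direction of the connecting geodesic, $|du^\perp|$ is at least the smaller singular value of $du$. So $\int_B\tanh(\delta_n/2)\to0$, and $\delta_n\to0$ in measure on $B$.

Let $U\supset B$ be a connected, relatively compact domain with smooth boundary. For large $n$ the tension vanishes on $U$. There $\delta_n$ is subharmonic, and its Riesz mass tends to zero. Write $\delta_n=h_n-p_n$, where $h_n$ is harmonic and $p_n\ge0$ is a Green potential. Then $p_n\to0$ in $L^1(U)$, so the nonnegative harmonic functions $h_n$ tend to zero in measure on $B$. By Harnack's inequality they tend to zero locally uniformly on $U$, and hence so do the functions $\delta_n\le h_n$. Locally uniform convergence of harmonic maps implies smooth convergence.
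\end{proof}

\subsection{Bounded excess}

We use a quantitative form of the convexity of the energy.

\begin{proposition}\label{prop:convex}
Let $f:X\to Y$ be harmonic, with $X$ closed, and let $v$ be a Lipschitz map homotopic to $f$. Then
$$2\big(E(v)-E(f)\big)\ \ge\ \int_X|\nabla\delta|^2+\int_X\Big(1-\frac{\delta}{\sinh\delta}\Big)|dv^\perp|^2 .$$
\end{proposition}

\begin{proof}
Let $f^t$, for $0\le t\le1$, be the geodesic homotopy from $f$ to $v$, and let $e(t)$ be its energy density. Since $f$ is harmonic, $\int e'(0)=0$. So it suffices to estimate $e(1)-e(0)-e'(0)$ almost everywhere. This quantity is nonnegative, and we may assume that $\delta>0$.

The derivative of $f^t$ in a coordinate direction is a Jacobi field. Its tangential component is affine in $t$, with slope equal to the derivative of $\delta$ in that direction. So the tangential components contribute $\frac12|\nabla\delta|^2$. The normal component $j$ satisfies $j''=\delta^2j$. With $j_0=j(0)$ and $j_1=j(1)$, it contributes
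$$\tfrac12j_1^2-\tfrac12j_0^2-j_0j'(0)=\tfrac12j_1^2+\big(\delta\coth\delta-\tfrac12\big)j_0^2-\frac{\delta}{\sinh\delta}\,j_0j_1\ \ge\ \frac12\Big(1-\frac\delta{\sinh\delta}\Big)j_1^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anchor}]
Fix a compact set $K\subset\Sigma$ with nonempty interior, which in case (i) contains the supports of the tension fields. Put $M_n=1+\max_K\delta_n$. In both cases,
\begin{equation}\label{eq:twobounds}
\int_{X_n}|\nabla\delta_n|^2\le CM_n,\qquad\quad\int_{\{\delta_n\ge1\}}|dv_n^\perp|^2\le C .
\end{equation}
In case (i), this follows by integrating \eqref{eq:distance} against $\delta_n$ and against $1$. In case (ii), it follows from Proposition \ref{prop:convex}.

\emph{Step 1: the oscillation of $f_n$ is small compared with $M_n$.} On compact subsets of $\Sigma$, lift $f_n$ to $\HH$ along the homotopy from $v_n$, and put $\rho_n=\dist(0,f_n)$. Let $U\supset K$ be a connected, relatively compact domain with smooth boundary. In this step constants may depend on $U$. On $U$ we have $|\rho_n-\delta_n|\le C$. By \eqref{eq:twobounds} and the Poincar\'e inequality, there are numbers $m_n$ with
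$$\|\rho_n-m_n\|_{L^2(U)}\le CM_n^{1/2}.$$
Since $K$ has positive area, $m_n\le M_n+CM_n^{1/2}$. Since $\rho_n$ is subharmonic, $M_n\le m_n+CM_n^{1/2}$. Hence $\int_U|\rho_n^2-m_n^2|\le CM_n^{3/2}$.

Now $\Delta\rho_n^2\ge2|df_n|^2$. Testing against a cutoff function, we find that the energy of $f_n$ on compact subsets of $U$ is $O(M_n^{3/2})$. In a conformal chart the energy density is subharmonic. So $|df_n|=O(M_n^{3/4})$ on each compact subset of $\Sigma$.

\emph{Step 2: $M_n$ is bounded.} Suppose that $M_n\to\infty$ along a subsequence. By Step 1, the image under $f_n$ of any compact set has diameter $o(M_n)$, and lies at distance $M_n-o(M_n)$ from $0$. So a further subsequence converges locally uniformly to a single ideal point $\xi$. Then $\delta_n\to\infty$, and the direction from $v_n$ to $f_n$ converges to the direction from $v$ to $\xi$, both locally uniformly. The derivatives $dv_n$ converge weakly to $dv$ on compact sets. By lower semicontinuity and \eqref{eq:twobounds}, we get $\int_\Sigma|dv^{\perp\xi}|^2\le C$. But $v$ is anchored.

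\emph{Step 3: the limit is $u$.} By Steps 1 and 2, every subsequence of the $f_n$ has a further subsequence which converges to a harmonic map $f:\Sigma\to\HH$. By \eqref{eq:twobounds}, $\dist(f,v)$ has finite Dirichlet integral. Since $\dist(f,u)\le\dist(f,v)+C$, Lemma \ref{lem:unique} gives $f=u$. Finally, in case (i) the function $\delta_n$ is subharmonic on $X_n\setminus K$, so $\delta_n\le M_n$ on all of $X_n$.
\end{proof}

\section{Concluding remarks}

We now have a description of harmonic maps from higher genus to lower genus. All of the area is carried by at most $4g-4$ maps of finite type. Every nondegenerate map of finite type occurs, and the folds are confined by the two kinds of zeros of the Hopf differential. Two finer questions remain.

In the least genus and for a fixed target, the necessary condition of Theorem \ref{thm:least}(b) is weaker than the sufficient condition of Theorem \ref{thm:least}(c).

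\begin{question}
Let $P$ be an ideal polygon embedded in $Y$. Exactly which handle crushers of genus $g_0$ onto $P$ are limits of degree one harmonic maps from genus $h+g_0$ to $Y$?
\end{question}

Theorem \ref{thm:folds} controls the position of the folds, but not their finer structure.

\begin{question}
Is the number of cusps of a harmonic map from a closed surface of genus $g$ to a hyperbolic surface bounded in terms of $g$ alone?
\end{question}

\end{document}
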